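\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\E}{\mathscr E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Strichartz estimates with a drift]{A short proof of the Strichartz
estimates for Schr\"odinger equations with a drift}
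\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Strichartz estimates of Buseghin
and Garofalo for possibly degenerate Schr\"odinger equations with a real drift,
and of the volume bounds that decide which estimate applies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{S:intro}

Strichartz's inequality \cite{Stri} bounds the $L^{2(n+2)/n}(\R^{n+1})$ norm of
a solution of $\p_tu-i\Delta u=F$ by the $L^2$ norm of its initial value and
the dual norm of $F$. Mixed-norm versions are due to Ginibre and Velo \cite{GV}
and to Yajima \cite{Y}. Buseghin and Garofalo \cite{BG} extended these estimates
to the Cauchy problem
\begin{equation}\label{CP}
\p_tu-i\tr(Q\nabla^2u)-\sa Bx,\nabla u\da=F(x,t),\qquad u(x,0)=\vf(x),
\end{equation}
where $x\in\Rn$, $n\ge2$, and $Q,B$ are real $n\times n$ matrices with
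$Q=Q^\star\ge0$. We give a simpler proof of their two main theorems, and of the
criteria they use to check the hypotheses.

\medskip
\noindent\textbf{Main assumption.} As in \cite{BG}, we always suppose:

\smallskip
\noindent\textbf{(H)}\quad \emph{No nonzero subspace of $\operatorname{Ker}Q$ is
invariant under $B^\star$.}

\medskip
The \emph{Gramian} and the \emph{volume function} are
\[
Q(t)=\int_0^te^{sB}Qe^{sB^\star}ds\quad(t\in\R),\qquad
V(t)=\det Q(t)\quad(t>0).
\]
Under (H) we have $Q(t)>0$ for $t>0$. Moreover, in a suitable orthonormal basis
there is a splitting $\Rn=\R^{p_0}\oplus\dots\oplus\R^{p_\kappa}$ for which
$Q$ and the blocks $B_{jk}$ of $B$ take the \emph{canonical form}
\begin{equation}\label{can}
Q=\operatorname{diag}(Q_0,0,\dots,0),\quad Q_0>0,\qquad
B_{jk}=0\ \text{ if } j>k+1,\qquad \operatorname{Rank}B_{j,j-1}=p_j .
\end{equation}
Both facts are proved in Section \ref{S:app}. We write $\overline B$ for the
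matrix that retains only the blocks $B_{j,j-1}$ of $B$.

\begin{definition}
The \emph{local homogeneous dimension} is $D=\sum_{j=0}^\kappa(2j+1)p_j$.
A pair $(q,r)$ is \emph{admissible} if $2<q,r<\infty$ and
\begin{equation}\label{adm}
\frac2q=D\theta,\qquad\text{where}\quad\theta=\frac12-\frac1r .
\end{equation}
\end{definition}

This is the range of the theorems in \cite{BG}: $2<r<\infty$ if $D=2$, and
$2<r<\frac{2D}{D-2}$ if $D>2$. From now on $b=\tr B$. There are two hypotheses
on the volume function.

\medskip
\noindent\textbf{Hypothesis (A).} For some $\gamma>0$ and all $t>0$,
\ $V(t)\ge\gamma\,t^De^{tb}$.

\smallskip
\noindent\textbf{Hypothesis (B).} For some $\gamma>0$, some
$2\le D_\infty<D$ and all $t>0$, \ $V(t)\ge\gamma\min\{t^D,t^{D_\infty}\}$.

\medskip
Let $u$ be the solution of \eqref{CP} on $\Rn\times\R$, given by Duhamel's
formula \eqref{duh}. (For the problem on a half-line, extend $F$ by zero.) Set
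\begin{equation}\label{af}
a(t)=e^{tb/2}\|u(\cdot,t)\|_{L^r(\Rn)},\qquad
f(t)=e^{tb/2}\|F(\cdot,t)\|_{L^{r'}(\Rn)} .
\end{equation}

\begin{thmA}[\cite{BG}]
Let Hypothesis \emph{(A)} hold and let $(q,r)$ be admissible. There is
$C=C(D,r,\gamma)$ such that, whenever $\vf\in L^2(\Rn)$ and $f\in L^{q'}(\R)$,
\[
\|a\|_{L^q(\R)}\le C\big(\|\vf\|_{L^2(\Rn)}+\|f\|_{L^{q'}(\R)}\big).
\]
\end{thmA}

\begin{thmB}[\cite{BG}]
Let Hypothesis \emph{(B)} hold, let $(q,r)$ be admissible, and let
$1<q_\infty<\infty$ satisfy $2/q_\infty\le D_\infty\theta$. There is
$C=C(D,r,\gamma)$ such that, whenever $\vf\in L^2(\Rn)$ and
$f\in L^{q'}(\R)\cap L^{q_\infty'}(\R)$,
\[
\|a\|_{L^q+L^{q_\infty}}\le
C\big(\|\vf\|_{L^2(\Rn)}+\|f\|_{L^{q'}\cap L^{q_\infty'}}\big).
\]
\end{thmB}

The dependence of $C$ on $\gamma$ is left implicit in the statements of
\cite{BG} and is displayed in the proofs there. The example
$Q=\varepsilon I$, $B=0$ shows that it is needed.

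\subsection{Validity of Hypothesis (A) or (B)}
One number decides between the hypotheses. If $\sigma(B)\not\subset i\R$, put
$d_B=\infty$. Otherwise put
\[
d_B=m_1^2+\dots+m_\ell^2,
\]
where $m_1,\dots,m_\ell$ are the sizes of the complex Jordan blocks of $B$.
In both cases $d_B\ge n$.

\begin{theorem}\label{T:valid}
Hypothesis \emph{(A)} holds if and only if $d_B\ge D$. If $d_B<D$, then
Hypothesis \emph{(B)} holds with $D_\infty=d_B$.
\end{theorem}

This contains Theorems 1.3 and 1.4 of \cite{BG} and also covers the case called
anomalous there; see Section \ref{S:ex}. For imaginary spectrum, the underlying
volume bound can also be deduced from \cite{KLT}.

\subsection{Description of the paper}
Section \ref{S:mot} introduces the Gramian over a centered interval and reviews
earlier work. Section \ref{S:prop} proves one dispersive bound, valid for any
two real times. Section \ref{S:A} turns it into a scalar inequality between the
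functions \eqref{af} and deduces Theorem A. The same inequality gives Theorem B
in Section \ref{S:B}. Theorem \ref{T:valid} is proved in Section \ref{S:vol},
with the help of the Appendix, and is illustrated in Section \ref{S:ex}.

The proofs of Theorems A and B use only Plancherel's theorem, the Fourier
transform of a Gaussian, the Riesz--Thorin and Hahn--Banach theorems, and basic
facts on $L^p$ spaces. They do not use Section \ref{S:vol}.

\subsection{Notation}
A star denotes the adjoint, and $\sigma(B)$ is the spectrum. Hermitian matrices
are ordered as quadratic forms; recall that $0\le X\le Y$ implies
$\det X\le\det Y$. We write $g\asymp h$ if $g/h$ lies between two positive
constants depending on $Q$ and $B$. We use $\|\cdot\|_p$ for $L^p$ norms,
$(g,h)=\int g\bar h$, and $\hat g(\xi)=\int e^{-2\pi i\sa x,\xi\da}g(x)dx$.
The norm of $L^p\cap L^q$ is $\|g\|_p+\|g\|_q$. That of $L^p+L^q$ is the
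infimum of $\|g_1\|_p+\|g_2\|_q$ over all decompositions $g=g_1+g_2$.

\section{Motivation and context}\label{S:mot}

\subsection{The centered volume and the exponential weights}
In place of $V$ we work with
\[
W(t)=\det\int_{-t/2}^{t/2}e^{sB}Qe^{sB^\star}ds,\qquad t>0.
\]
Translate the interval $[s,t]$ by its midpoint $m$ and use
$\det e^{mB}=e^{mb}$. This gives
\begin{equation}\label{mid}
\det\big(Q(t)-Q(s)\big)=e^{(s+t)b}\,W(t-s),\qquad s<t.
\end{equation}
In particular $V(t)=e^{tb}W(t)$, so $W>0$, and Hypothesis (A) says exactly that
$W(t)\ge\gamma t^D$. The exponential in \eqref{mid} will cancel against the
weights in \eqref{af}. Since the integrand is nonnegative, $W$ is
nondecreasing, and
\begin{equation}\label{half}
W(t)\ge V(t/2).
\end{equation}

\subsection{Background}
The change of variables that removes the drift, and the dispersive estimate for
positive times, are taken from Garofalo and Lunardi \cite{GL}. The proof in
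\cite{BG} extends their semigroup to a group and computes the adjoint of the
solution operator, treating the two signs of time separately. It then runs the
$T^\star T$ argument and estimates the Duhamel term, once with the
Hardy--Littlewood--Sobolev theorem for Theorem A, and again with the weak Young
inequality for Theorem B.

Here \eqref{mid} makes the group extension and the sign distinctions
unnecessary, and Proposition \ref{P:main} serves for all four estimates. The
duality step in that proposition is the classical one of \cite{GV,Y}. The use
of two-time propagators and of a single bilinear form follows Keel and Tao
\cite{KT}. For Theorem A one could quote the abstract theorem of \cite{KT}
after Lemma \ref{L:disp}, but this would only move the work into a citation.
We prove instead the one fractional integral bound that is needed, in a few
lines, from H\"older's inequality. That bound is due to Hardy and Littlewood
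\cite{HL}. Our argument for it combines Hedberg's splitting of the kernel
\cite{He} with a comparison of the heights of the two functions, as in the
proof of \cite[Theorem 4.3]{LL}.

The canonical form and the small-time behavior of $V$ are due to Lanconelli and
Polidoro \cite{LP}. For large times, \cite{BG} relies on bounds from
\cite{GT,BGT}, on real Jordan forms, and on a generalized Rodrigues formula.
For imaginary spectrum, Kogoj, Lanconelli and Tralli \cite[Section 3]{KLT}
obtained two-sided bounds for the Gramian by an asymptotic comparison with a
model operator, and Proposition \ref{P:large}(ii) follows from their bounds by
taking determinants. We use a complex version of their model. Our
simplification is to compare the two Gramians on $[0,1]$ only and to add up
translates of that inequality, so that no error terms arise.

\section{The Schr\"odinger propagator}\label{S:prop}

For $t\in\R$ and a real symmetric matrix $X$, define unitary operators on
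$L^2(\Rn)$ by
\[
R_tg(x)=e^{tb/2}g(e^{tB}x),\qquad
\widehat{P_Xg}(\xi)=e^{-4\pi^2i\sa X\xi,\xi\da}\hat g(\xi),\qquad
S(t)=R_tP_{Q(t)} .
\]
Then
\begin{equation}\label{two}
S(t)S(s)^\star=R_t\,P_{Q(t)-Q(s)}\,R_{-s},\qquad s,t\in\R .
\end{equation}
For $v(x,t)=u(e^{-tB}x,t)$, the equation in \eqref{CP} reads
\[
\p_tv-i\tr\big(Q'(t)\nabla^2v\big)=F(e^{-tB}x,t).
\]
After a Fourier transform in $x$ this is a linear ODE in $t$, with solution
\[
v(\cdot,t)=P_{Q(t)}\vf+\int_0^tP_{Q(t)-Q(s)}\big[F(e^{-sB}\cdot,s)\big]\,ds.
\]
Applying $R_t$, we obtain Duhamel's formula
\begin{equation}\label{duh}
e^{tb/2}u(\cdot,t)=S(t)\vf+\int_0^tS(t)S(s)^\star\big[e^{sb/2}F(\cdot,s)\big]\,ds,
\qquad t\in\R.
\end{equation}
As usual, for rough data this formula defines the solution.

\begin{lemma}\label{L:disp}
For $2\le r\le\infty$, $\theta=\frac12-\frac1r$ and real $s\ne t$,
\[
\|S(t)S(s)^\star g\|_r\le W(|t-s|)^{-\theta}\,\|g\|_{r'} .
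\]
\end{lemma}

\begin{proof}
For invertible $X$, the operator $P_X$ is convolution with a function of
constant modulus $(4\pi)^{-n/2}|\det X|^{-1/2}$; this is the Gaussian formula
\cite[Theorem 7.6.1]{Ho}. Also $\|R_{-s}g\|_1=e^{sb/2}\|g\|_1$ and
$\|R_tg\|_\infty=e^{tb/2}\|g\|_\infty$. By \eqref{two} and \eqref{mid}, the
$L^1\to L^\infty$ norm of $S(t)S(s)^\star$ is therefore at most
\[
e^{(s+t)b/2}\,\big|\det\big(Q(t)-Q(s)\big)\big|^{-1/2}=W(|t-s|)^{-1/2}.
\]
The $L^2\to L^2$ norm is $1$, and the Riesz--Thorin theorem gives the rest.
\end{proof}

\section{Proof of Theorem A}\label{S:A}

Fix $2<r<\infty$. For measurable $g,h\ge0$ on $\R$, let
\[
\E(g,h)=\iint_{\R^2}\frac{g(s)\,h(t)}{W(|t-s|)^{\theta}}\,ds\,dt .
\]
Under the assumptions of either theorem, we shall see that $\E(f,h)<\infty$ when
$h$ is the indicator of a bounded interval. By Lemma \ref{L:disp}, the integral
in \eqref{duh} then converges absolutely in $L^r$ for almost every $t$.

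\begin{proposition}\label{P:main}
For every measurable $h\ge0$, the functions \eqref{af} satisfy
\begin{equation}\label{main}
\int_\R a\,h\,dt\le\|\vf\|_2\,\E(h,h)^{1/2}+\E(f,h).
\end{equation}
\end{proposition}

\begin{proof}
Put $w_t=S(t)\vf$. By \eqref{duh} and Lemma \ref{L:disp},
\[
a(t)\le\|w_t\|_r+\int_\R W(|t-s|)^{-\theta}f(s)\,ds .
\]
So it suffices to show that $\int h(t)\|w_t\|_r\,dt\le\|\vf\|_2\,\E(h,h)^{1/2}$.
By monotone convergence we may take $h$ bounded with compact support. If
$\vf_j\to\vf$ in $L^2$, then $\|S(t)\vf\|_r\le\liminf_j\|S(t)\vf_j\|_r$ for each
$t$. By Fatou's lemma we may thus take $\vf$ to be a nonzero Schwartz function.

Let $g_t=|w_t|^{r-2}w_t/\|w_t\|_r^{r-1}$. Then $\|g_t\|_{r'}=1$,
$(w_t,g_t)=\|w_t\|_r$, and $t\mapsto g_t$ is continuous into $L^2$. The function
$\psi=\int h(t)S(t)^\star g_t\,dt\in L^2(\Rn)$ satisfies
\[
(\vf,\psi)=\int h(t)\|w_t\|_r\,dt,\qquad
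\|\psi\|_2^2=\iint h(s)h(t)\big(S(t)S(s)^\star g_s,g_t\big)\,ds\,dt\le\E(h,h),
\]
where we used Lemma \ref{L:disp} again. The Cauchy--Schwarz inequality ends the
proof.
\end{proof}

\begin{lemma}\label{L:HL}
If $2<q<\infty$ and $g,h\ge0$ belong to $L^{q'}(\R)$, then
\[
\iint_{\R^2}\frac{g(s)\,h(t)}{|t-s|^{2/q}}\,ds\,dt\le
\frac{8q}{q-2}\,\|g\|_{q'}\|h\|_{q'} .
\]
\end{lemma}

\begin{proof}
Write $p=q'$ and normalize $\|g\|_p=\|h\|_p=1$. Fix $t$ with $\la=h(t)>0$, and
let $\rho=\la^{-p}$. Use $g\le\la$ where $|t-s|\le\rho$, and H\"older's
inequality where $|t-s|>\rho$:
\[
\int_{\{g\le\la\}}\frac{g(s)\,ds}{|t-s|^{2/q}}
\le\frac{2q}{q-2}\,\la\rho^{1-2/q}+\Big(\frac2\rho\Big)^{1/q}
\le\frac{4q}{q-2}\,\la^{p-1}.
\]
The last step holds because $\la\rho^{1-2/q}=\rho^{-1/q}=\la^{p-1}$. Multiply by
$h(t)$ and integrate in $t$. The region $\{g(s)\le h(t)\}$ thus contributes at
most $4q/(q-2)$ to the double integral. By symmetry, so does the region
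$\{h(t)\le g(s)\}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Hypothesis (A) and \eqref{adm} give
$W(t)^{-\theta}\le\gamma^{-\theta}t^{-2/q}$. By Lemma \ref{L:HL},
$\E(g,h)\le K\|g\|_{q'}\|h\|_{q'}$ with $K=8q\gamma^{-\theta}/(q-2)$. Take the
supremum in \eqref{main} over $h\ge0$ with $\|h\|_{q'}\le1$ to obtain
\[
\|a\|_q\le K^{1/2}\|\vf\|_2+K\|f\|_{q'} .\qedhere
\]
\end{proof}

\section{Proof of Theorem B}\label{S:B}

Since $2/q_\infty\le D_\infty\theta<2/q$, we have $q_\infty>q>2$. By
\eqref{half} and Hypothesis (B),
$W(t)\ge2^{-D}\gamma\min\{t^D,t^{D_\infty}\}$. Considering $t\le1$ and $t\ge1$,
we find
\[
W(t)^{-\theta}\le(2^D/\gamma)^\theta\big(t^{-2/q}+t^{-2/q_\infty}\big),
\qquad t>0.
\]
Let $Y=L^{q'}\cap L^{q_\infty'}$. The constant in Lemma \ref{L:HL} decreases
with $q$, so applying the lemma to each term gives
$\E(g,h)\le K\|g\|_Y\|h\|_Y$ with $K=8q(2^D/\gamma)^\theta/(q-2)$. Hence, by
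\eqref{main},
\[
\int_\R a\,|h|\,dt\le M\big(\|h\|_{q'}+\|h\|_{q_\infty'}\big),\qquad
M=K^{1/2}\|\vf\|_2+K\|f\|_Y .
\]
By the Hahn--Banach theorem, the functional $(h,h)\mapsto\int ah$ extends from
the diagonal to all of $L^{q'}\oplus L^{q_\infty'}$, with norm at most $M$. The
extension is represented by a pair $(a_1,a_2)$ with $\|a_1\|_q\le M$ and
$\|a_2\|_{q_\infty}\le M$. Testing with indicators of bounded sets shows that
$a=a_1+a_2$. Thus $\|a\|_{L^q+L^{q_\infty}}\le2M$.\qed

\section{Large-time behavior of the volume function}\label{S:vol}

\begin{proposition}\label{P:large}
The following hold for $t\ge1$.
\begin{itemize}
\item[(i)] If $\sigma(B)\not\subset i\R$, then $W(t)\ge ce^{\varepsilon t}$ for
some constants $c,\varepsilon>0$.
\item[(ii)] If $\sigma(B)\subset i\R$, then $W(t)\asymp t^{d_B}$.
\end{itemize}
\end{proposition}

\begin{proof}
As $W$ is positive and nondecreasing, it is enough to consider $t=2N$ with
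$N\ge2$ an integer. For a Hermitian matrix $X\ge0$, let
$G_X[\alpha,\beta]=\int_\alpha^\beta e^{sB}Xe^{sB^\star}ds$. Then
$W(2N)=\det G_Q[-N,N]$, and
\begin{equation}\label{sum}
G_X[-N,N]=\sum_{j=-N}^{N-1}e^{jB}\,G_X[0,1]\,e^{jB^\star}.
\end{equation}

(i) Choose $c>0$ with $G_Q[0,1]\ge cI$, and $\la\in\sigma(B)$ with
$\Re\la\ne0$. Let $k=\pm(N-1)$ have the sign of $\Re\la$, and put $L=e^{kB}$.
Keeping only the terms $j=0$ and $j=k$ in \eqref{sum}, we get
\[
W(2N)\ge c^n\det(I+LL^\star)\ge c^n\|L\|^2\ge c^ne^{2(N-1)|\Re\la|}.
\]

(ii) Write $B=TJT^{-1}$, where $J$ is in complex Jordan form with the ones below
the diagonal. Let $\Pi$ be the coordinate projection onto the first vectors of
the Jordan blocks, and put $X=T\Pi T^\star$. In a block of size $m$ with
eigenvalue $\la$, the first column of $e^{sJ}$ has entries $e^{s\la}s^k/k!$,
$0\le k<m$, and $|e^{s\la}|=1$. Therefore
\[
T^{-1}G_X[\alpha,\beta]\,(T^{-1})^\star=\int_\alpha^\beta e^{sJ}\,\Pi\,e^{sJ^\star}ds
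\]
is block diagonal, and each block is the Gram matrix in $L^2(\alpha,\beta)$ of
the monomials $s^k/k!$, $0\le k<m$. These are linearly independent, so
$G_X[\alpha,\beta]>0$ for $\alpha<\beta$. Passing from $[-1,1]$ to $[-N,N]$
multiplies the $(k,l)$ entry of a block by $N^{k+l+1}$, and hence its
determinant by $N^{m^2}$. So $\det G_X[-N,N]=c_0N^{d_B}$ with $c_0>0$.

Any two positive definite matrices are comparable, so for some $c_1,c_2>0$
\[
c_1G_X[0,1]\le G_Q[0,1]\le c_2G_X[0,1].
\]
By \eqref{sum}, the same inequalities hold on $[-N,N]$ with the same constants.
Taking determinants gives $W(2N)\asymp N^{d_B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:valid}]
By Lemma \ref{L:small} below, $W(t)\asymp t^D$ for $0<t\le1$. Proposition
\ref{P:large} then shows that $\inf_{t>0}t^{-D}W(t)>0$, which is Hypothesis (A),
holds exactly when $d_B\ge D$. If $d_B<D$, then $\sigma(B)\subset i\R$, and so
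the real number $b$ is zero. Hence $V(t)=W(t)\asymp\min\{t^D,t^{d_B}\}$ for all
$t>0$. As $d_B\ge n\ge2$, this gives Hypothesis (B).
\end{proof}

\section{Examples and final comments}\label{S:ex}

\begin{example}[{\cite[Theorem 1.3]{BG}}]
Hypothesis (A) holds in each of the following cases.
If $\sigma(B)\not\subset i\R$, then $d_B=\infty$.
If $Q$ is invertible, then $D=n\le d_B$.
If $B=\overline B$, then $b=0$ and $V(t)=V(1)t^D$ by Lemma \ref{L:small}.
\end{example}

\begin{example}[{\cite[Theorem 1.4]{BG}}]
Let $Q$ be singular and let $B$ be similar to a skew-symmetric matrix. All
Jordan blocks have size one, so $d_B=n<D$, and Hypothesis (B) holds with
$D_\infty=n$. The expansion $V(t)=ct^n+O(t^{n-1})$ of \cite{BG} also follows.
Indeed, once $B$ is diagonalized, with eigenvalues $i\omega_j$, each entry of
the Gramian is a constant multiple of $\int_0^te^{i(\omega_j-\omega_k)s}ds$,
which is either $t$ or $O(1)$. Proposition \ref{P:large} forces $c>0$.
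\end{example}

\begin{example}[The anomalous case]
The drift in \cite[Example 7.4]{BG} has Jordan blocks of sizes $2,1,1$ and
imaginary spectrum, so $d_B=6$. The two matrices $Q$ considered there have
$D=6$ and $D=8$. The first falls under Theorem A, and the second under
Theorem B with $D_\infty=6$.
\end{example}

We end with two comments. First, in \cite[Section 5]{BG} Hypothesis (B) is
inserted into a bound that still contains the factor $e^{|t-s|b}$. That step is
immediate when $b\le0$, which covers the applications made there. Inequality
\eqref{half} makes the sign of $b$ irrelevant.

Second, under Hypothesis (A), the cases $r=2$ and $r=\infty$ of Lemma
\ref{L:disp} give the energy and decay assumptions of \cite[Theorem 1.2]{KT},
with decay exponent $D/2$. For $D>2$, that theorem therefore adds the endpoint
$(q,r)=(2,\frac{2D}{D-2})$, which is not treated in \cite{BG}. This remark is
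not used above.

\section{Appendix}\label{S:app}

For completeness we prove the facts from \cite{LP} that we have used. The space
\[
Z=\{\xi\in\Rn: Q(B^\star)^j\xi=0\ \text{for all }j\ge0\}
\]
is the largest $B^\star$-invariant subspace of $\operatorname{Ker}Q$. It is also
the kernel of $Q(t)$ for every $t>0$, because
$\sa Q(t)\xi,\xi\da=\int_0^t|Q^{1/2}e^{sB^\star}\xi|^2ds$ and
$s\mapsto Qe^{sB^\star}\xi$ is analytic. So (H) is equivalent to $Q(t)>0$. It is
also equivalent to the condition that the spaces
$H_j=\sum_{k\le j}\operatorname{Ran}(B^kQ)$, whose union is $Z^\perp$, exhaust
$\Rn$. Since $H_0=\operatorname{Ran}Q$ and $H_{j+1}=H_j+BH_j$, an orthonormal
basis adapted to this flag puts $Q$ and $B$ in the form \eqref{can}.

\begin{lemma}\label{L:small}
We have $V(t)\asymp t^D$ for $0<t\le1$. If $B=\overline B$, then
$V(t)=V(1)t^D$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\delta_t$ act on $\R^{p_j}$ as multiplication by $t^j$, and put
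$B_t=t\,\delta_t^{-1}B\delta_t$. Then
$e^{stB}=\delta_te^{sB_t}\delta_t^{-1}$ and $\delta_t^{-1}Q\delta_t^{-1}=Q$.
Since $\det(t\delta_t^2)=t^D$, rescaling the integral that defines $Q(t)$ gives
\[
V(t)=t^D\det\int_0^1e^{sB_t}Qe^{sB_t^\star}ds .
\]
The $(j,k)$ block of $B_t$ is $t^{1+k-j}B_{jk}$. By \eqref{can},
$B_t\to\overline B$ as $t\to0$, and $B_t=B$ for all $t$ if $B=\overline B$. The
range of $\overline B^{\,j}Q$ is the summand $\R^{p_j}$, so the pair
$Q,\overline B$ satisfies (H). Hence the determinant above has a positive limit
as $t\to0$. It is also positive and continuous on $(0,1]$, and the lemma follows.
\end{proof}

\end{document}
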